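# Coherent complex structures and an index theorem for Morse–Bott symplectic field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgeois and Mohnke oriented the moduli spaces of symplectic field theory coherently, assuming nondegenerate Reeb orbits. We determine the whole virtual tangent bundle modulo complex bundles, in every genus, equivariantly, and for arbitrary Morse–Bott asymptotics. The answer is a sum over the punctures of classes in $KO^{-1}$, given essentially by $1-P$, where $P$ is the linearized return map. This sum is the complete obstruction to a stable complex structure. Under a sharp condition on these classes we construct stable complex structures compatible with gluing. For nondegenerate orbits the construction is canonical, and the correction term at an orbit is the generalized eigenspace of $P$ for the real eigenvalues greater than $1$.

## 1. Introduction

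### 1.1 Previous results

Bourgeois and Mohnke [BM, Theorems 1–3], extending Floer and Hofer [FH], oriented the moduli spaces of punctured holomorphic curves with nondegenerate asymptotics, compatibly with gluing. They make an arbitrary choice at each orbit. They also computed the signs caused by reordering punctures and rotating asymptotic markers. The later results closest to ours are these.

* **Orientation lines.** Pardon [P] encodes the choices in orientation lines, which are determinant lines of capping operators. Bao [Ba] revisits the sign conventions.
* **Stable complex structures.** Chanda and Hirschi [CH] construct a stably complex flow category from genus zero curves, for nondegenerate contact forms, with bad orbits allowed. As in the Hamiltonian theory of Abouzaid and Blumberg [AB], each orbit carries a correction term defined as the index of an auxiliary operator.
* **Morse–Bott orbits.** Orientations are twisted by an abstractly defined local system on the orbit manifold [I, RZ]. It is known for circles of orbits [BO], and it is trivial for periodic Reeb flows [I, Proposition 11.1].

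I know of no previous general formula for this local system, and no criterion for the existence of stable complex structures in the Morse–Bott case. This paper gives both.

### 1.2 Setting

Let $G$ be a compact Lie group and $X$ a compact Hausdorff $G$-space. All families over $X$ are equivariant, smooth along the fibres, and continuous in $X$.

An **end** $Y$ over $X$ consists of:

* a bundle whose fibres are finite disjoint unions of oriented circles of length one;
* a Hermitian vector bundle $(E,J,\omega)$ over it;
* a fibrewise connection $\nabla=\nabla_t$ preserving $\omega$, such that $K=\ker\nabla$ has locally constant dimension.

The connection need not preserve $J$. The asymptotic operator $A=-J\nabla$ is self-adjoint. The main example is the linearized Reeb flow along a Morse–Bott manifold of orbits, with $G=S^1$.

A **CR family** consists of a bundle $\Sigma\to X$ of compact Riemann surfaces with boundary $Y^+\sqcup Y^-$, and a real-linear Cauchy–Riemann operator $D$ on a Hermitian bundle over the completion
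$$\big((-\infty,0]\times Y^-\big)\cup\Sigma\cup\big([0,\infty)\times Y^+\big).$$
Here $Y^\pm$ are ends. On the cylinders and on boundary collars we require $D=\partial_s-A+S$, where $S$ has order zero and decays exponentially, uniformly in $X$. The surfaces may have any genus and may be disconnected.

We use Sobolev spaces with small exponential weights that force decay, and we add to the domain the sections with a limit in $K(Y^+)$ at the positive ends. This defines $\operatorname{ind}D\in KO_G(X)$.

A path of Fredholm families with invertible endpoints has an index in
$$KO_G\big(X\times[0,1],\,X\times\{0,1\}\big)=KO_G^{-1}(X).$$
Write $\langle T,T'\rangle$ for the index of the straight segment from $T$ to $T'$. An automorphism $\Theta$ of a finite rank bundle has the usual class $[\Theta]=\langle\Theta,1\rangle$. Multiplication by the generator $\eta$ of $KO^{-1}(\mathrm{pt})=\mathbb Z/2$ is given by $\eta[V]=[-1_V]$.

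For an end $Y$, take $\delta>0$ small and $\Lambda$ large, put $\nabla_\delta=\nabla-\delta J$, and define
$$\tau(Y)=\langle\nabla_\delta,\ \nabla_\delta+\Lambda\rangle\in KO_G^{-1}(X).$$

### 1.3 New results

**Theorem A (index theorem).**

(a) *For every CR family,*
$$\eta\cdot\operatorname{ind}D=\tau(Y^+)-\tau(Y^-).$$
*The class $\operatorname{ind}D$ comes from a complex virtual $G$-bundle if and only if $\tau(Y^+)=\tau(Y^-)$.*

(b) *Suppose the circles of $Y$ carry base points, chosen continuously and equivariantly. Let $P$ be the direct sum of the holonomies at these points, and let $p$ be the orthogonal projection onto $\ker(1-P)$. Then*
$$\tau(Y)=[\,1-P-Jp\,].$$

This is all that the ends can determine. For a complex bundle $W$, adding a sphere with the bundle $W\otimes\mathcal O$ or $W\otimes\mathcal O(-2)$ changes the index by $\pm W$ and leaves the ends unchanged.

Next we replace the choice of an orientation at an orbit by a finer datum. Let $H=L^2_{1/2}(Y,E)$. Let $H_+$ and $H_-$ be the spectral subspaces of $A$ for the positive and the nonpositive eigenvalues, with projections $\Pi_\pm$. Put $j=\Pi_+J|_{H_+}$.

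An **end structure** $(U,I)$ is a real finite rank $G$-bundle $U\to X$, together with a complex structure $I$ on $H_+\oplus U$ such that $I-(j\oplus0)$ is compact.

**Theorem B (coherent complex structures).**

(a) *If $(U,I)$ is an end structure, then $\tau(Y)=\eta[U]$. Conversely, if $\tau(Y)=\eta[U]$, then there is an end structure with bundle $U\oplus W$ for some complex bundle $W$.*

(b) *End structures $(U^\pm,I^\pm)$ on $Y^\pm$ determine, for every CR family with these ends, an equivariant stable complex structure $\mathfrak c(D)$ on*
$$\operatorname{ind}D+U^--U^+ .$$
*It is natural under isomorphisms, pullbacks and disjoint unions.*

(c) *Linear gluing along ends with equal end structures preserves $\mathfrak c$. This includes partial gluing, gluing along several circles, and gluing a surface to itself.*

The condition in (a) is sharp. If $Y$ bounds a family of caps $D$, then by Theorem A it is necessary for $\operatorname{ind}D-U$ to be stably complex at all.

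**Theorem C (canonical end structures).** *Suppose the number of positive real eigenvalues of the holonomy $P$, counted with algebraic multiplicity, is locally constant on $X$. Let $\mathcal E$ be the sum of their generalized eigenspaces. Then $Y$ has a canonical end structure in which $U\subset\mathcal E$ is a maximal positive subbundle for the quadratic form $\omega((\log P)v,v)$.*

*If $P$ has no nontrivial Jordan block at $1$, then $U$ is canonically isomorphic to the sum of the generalized eigenspaces for the real eigenvalues greater than $1$.*

Theorem C covers all nondegenerate orbits, all periodic Reeb flows, and all Morse–Bott families in contact three-manifolds.

Section 8 applies these results to moduli spaces. It recovers the three theorems of [BM] in a stronger form and computes the Morse–Bott orientation local system. It also shows that every possible value of $\tau$ occurs on closed contact manifolds.

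**Scope.** The results concern index bundles over compact families of smooth punctured curves, and the linear gluing of [BM, §2]. Under transversality they describe the actual tangent bundles. I do not construct Kuranishi charts or flow categories.

**Sources of the methods.** The invariant $\theta$ of §3 is a form of the Atiyah–Singer index of skew-adjoint operators [AS]. Lemma 2 adapts the linearization proof of Bott periodicity [AtB, Wo]. We use spectral boundary conditions [APS], and a deformation of transmission conditions of the kind used in [BL]. Waterstraat [Wa] expressed the complex odd index of a family of periodic Hamiltonian systems through its monodromy, which is related to Theorem A(b).

## 2. Fredholm families

Our Hilbert bundles are built from finite rank bundles and fibrewise Sobolev spaces. Operator families are equivariant, and are norm continuous in the local trivializations induced by those of the surfaces and of $E$. We write $\equiv$ for equality modulo compact operators.

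A *stabilization* of a Fredholm family $T:H_0\to H_1$ is a map $\phi:V\to H_1$ from a finite rank $G$-bundle such that $T+\phi:H_0\oplus V\to H_1$ is onto. Then $\operatorname{ind}T=\ker(T+\phi)-V$.

Stabilizations exist. By compactness, finitely many sections of $H_1$ span all the cokernels. By the Peter–Weyl theorem they can be perturbed to lie in a finite-dimensional invariant space of sections.

**Reduction.** Suppose $T=(T',T'')$ with $T''$ surjective. Then $T$ is Fredholm if and only if $T'|_{\ker T''}$ is. A stabilization of the latter stabilizes $T$ and has the same kernel. We say that $T$ *reduces* to $T'|_{\ker T''}$.

The index of a path is additive under sums and concatenation, and it vanishes on invertible paths. It is unchanged by reduction, by composition with isomorphisms, and by homotopies that keep the endpoints invertible. In particular, if a triangle of Fredholm families has invertible vertices, then
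$$\langle T,T''\rangle=\langle T,T'\rangle+\langle T',T''\rangle. \tag{1}$$

A **stable complex structure** on $\operatorname{ind}T$ is a complex structure on $\ker(T+\phi)$, for a stabilization whose source $V$ is a complex bundle. We identify homotopic structures. We also allow $V$ to be enlarged by a complex bundle $V'$, using
$$0\to\ker(T+\phi)\to\ker(T+\phi+\phi')\to V'\to0 .$$

An operator between complex Hilbert bundles is **almost complex** if it is complex linear modulo compact operators. The index of an almost complex Fredholm family $T$ has a canonical stable complex structure $\mathfrak c(T)$. To define it, join $T$ to its complex-linear part by a segment, which consists of Fredholm operators. Choose a complex-linear stabilization of the whole segment, and transport the complex structure on the kernel back along it. Two stabilizations are compared through their sum.

The structure $\mathfrak c(T)$ is preserved by:

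* **(C1)** transport along a homotopy of almost complex Fredholm families;
* **(C2)** reduction along a complex-linear $T''$;
* **(C3)** composition with automorphisms that are joined to the identity through almost complex automorphisms.

For (C1), apply the construction over $X\times[0,1]$. For (C2), note that the segment leaves $T''$ fixed. Property (C3) follows from (C1).

## 3. Complex structures modulo compact operators

In this section $j$ is any endomorphism of a Hilbert bundle $H$ with $j^2\equiv-1$. Then $j+\lambda$ is Fredholm for all real $\lambda$. For large $\Lambda$ put
$$\theta(j)=\langle j-\Lambda,\ j+\Lambda\rangle .$$
This class is additive and depends only on $j$ modulo compact operators. It vanishes if $j^2=-1$. It equals $\eta[H]$ if $H$ has finite rank.

**Lemma 1.** *If $T:H_0\to H_1$ is Fredholm and $Tj_0\equiv j_1T$, then $\theta(j_0)-\theta(j_1)=\eta\cdot\operatorname{ind}T$.*

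*Proof.* Let $L=\ker(T+\phi)$ for a stabilization $\phi:V\to H_1$. The map $T+\phi$ and the orthogonal projection onto $L$ give an isomorphism $H_0\oplus V\to H_1\oplus L$. It intertwines $j_0\oplus0$ and $j_1\oplus0$ modulo compact operators. Hence $\theta(j_0)+\eta[V]=\theta(j_1)+\eta[L]$. ∎

**Lemma 2.** *If $\theta(j)=0$, then there are a finite rank complex bundle $W$ and a complex structure $I$ on $H\oplus W$ with $I\equiv j\oplus0$.*

*Proof.* Choose $\phi:V\to H$ stabilizing $j+\lambda$ for all real $\lambda$. The kernels $L_\lambda\subset H\oplus V$ converge to $0\oplus V$ as $|\lambda|\to\infty$. They therefore form a bundle $L$ over $X\times(\mathbb R\cup\{\infty\})$, and $\theta(j)=[L]-[V]$.

This class vanishes. So, after adding to $V$ a representation on which $\phi=0$, there is an isomorphism $\psi:L\to V$. Composing with $\psi_\infty^{-1}$, we may assume $\psi_\infty=1$. Extend $\psi_\lambda$ to $H\oplus V$ by orthogonal projection onto $L_\lambda$.

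Now $\psi_\lambda-\mathrm{pr}_V$ is a continuous function of $\lambda$ that vanishes at infinity. It takes values in the Banach space of equivariant families $H\oplus V\to V$. By the Stone–Weierstrass theorem it is a uniform limit of finite sums $\sum r_k(\lambda)b_k$. Here the $b_k$ are such families, and the $r_k$ are real rational functions that vanish at infinity and have no real poles. Replace $\psi$ by an approximation so close that it is still injective on every $L_\lambda$.

Let $q$ be a monic common denominator of the $r_k$ without real roots. Its degree $d$ is even. Let $-m$ be its companion matrix. There are a row vector $c$ and column vectors $e_k$ such that $r_k(\lambda)=c(\lambda+m)^{-1}e_k$. Put $W=V\otimes\mathbb R^d$, which is a complex bundle since $d$ is even. Then
$$\psi_\lambda=\mathrm{pr}_V+c(\lambda+m)^{-1}b$$
with $b:H\oplus V\to W$ and $c:W\to V$. Define an endomorphism of $H\oplus W$ by
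$$M(h,w)=\big(jh-\phi cw,\ \ mw-b(h,-cw)\big).$$

Suppose $(M+\lambda)(h,w)=0$ with $\lambda$ real, and put $v=-cw$. The first component says that $(h,v)\in L_\lambda$. The second says that $w=(\lambda+m)^{-1}b(h,v)$. Hence $\psi_\lambda(h,v)=v+cw=0$, so $h$, $v$ and $w$ all vanish.

Since $M\equiv j\oplus0$, the operator $M+\lambda$ is Fredholm of index zero. Thus $M$ has no real spectrum. Let $f$ equal $i$ on the upper half-plane and $-i$ on the lower half-plane. Holomorphic functional calculus gives a real operator $I=f(M)$ with $I^2=-1$. Modulo compact operators $M^2=-1$, and so $I\equiv M$. ∎

In finite rank, Lemma 2 says that if $\eta[V]=0$, then $V\oplus W$ is complex for some complex $W$. Also, $V-V'$ and $V+V'$ differ by the complex bundle $V'\otimes\mathbb C$. We recover the classical fact
$$\ker\eta=\operatorname{im}\big(K_G(X)\to KO_G(X)\big). \tag{2}$$

## 4. The class of an end

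Fix an end $Y$. Since $\dim K$ is locally constant and $X$ is compact, we can take $\delta$ smaller than every positive eigenvalue of $A$. Put
$$A_\delta=A-\delta,\qquad F=\operatorname{sgn}A_\delta=\Pi_+-\Pi_- .$$
Then $\nabla_\delta=JA_\delta$. We give $H$ the inner product $(|A_\delta|u,v)_{L^2}$.

In a smooth frame of $E\otimes\mathbb C$, let $\mathcal H$ be the Hilbert transform, which multiplies the $k$-th Fourier mode by $i\operatorname{sgn}k$. Its commutator with a trigonometric polynomial has finite rank. By approximation, its commutator with any smooth matrix function is compact. So $\mathcal H$ is independent of the frame modulo compact operators.

**Lemma 3.** *The family $F$ is norm continuous on $H$, and $JF\equiv FJ\equiv\mathcal H$. In particular $j^2\equiv-1$.*

*Proof.* Work in a unitary frame. For two invertible asymptotic operators $A_1,A_2$,
$$\operatorname{sgn}A_1-\operatorname{sgn}A_2=\frac1\pi\int_{\mathbb R}(A_1+iy)^{-1}(A_2-A_1)(A_2+iy)^{-1}\,dy .$$
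The space $H$ is the form domain of each $|A_k|$. The resolvents are compact on $H$, with norms locally uniformly $O((1+|y|)^{-1})$. So the difference is compact, and it tends to zero in norm as $A_2\to A_1$.

For $A_2=-J\partial_t-1$, the operator $J\operatorname{sgn}A_2$ equals $\mathcal H$ on every nonzero Fourier mode. Since $\mathcal H$ commutes with $J$, the claims follow. ∎

**Proposition 4.** $\tau(Y)=\theta(j)$.

*Proof.* By elliptic regularity we may regard $\nabla_\delta+\lambda$ as a map $L^2_{1/2}\to L^2_{-1/2}$. Conjugating by $J$ and composing with $|A_\delta|^{-1}$ gives
$$\tau(Y)=\langle FJ,\ FJ+\Lambda|A_\delta|^{-1}\rangle .$$

For large $\Lambda$, both $T=FJ+\Lambda$ and $T=FJ+\Lambda|A_\delta|^{-1}$ satisfy $(Tv,v)_H>0$ for $v\ne0$. This is clear for the first. For the second, $(Tv,v)_H=((A_\delta J+\Lambda)v,v)_{L^2}$, and $A_\delta J$ is $\partial_t$ plus a term of order zero.

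The triangle spanned by these two operators and $FJ$ consists of Fredholm operators of index zero, because $(FJ)^2\equiv-1$. The side opposite $FJ$ is injective by positivity, hence invertible. Using (1) and then composing with $F$, we get
$$\tau(Y)=\langle FJ,\ FJ+\Lambda\rangle=\langle J,\ J+\Lambda F\rangle .$$

By Lemma 3, the operators $J+a\Pi_++b\Pi_-$ are Fredholm for all real $a,b$. They are invertible when $a=b$. So (1) gives
$$\tau(Y)=\langle J-\Lambda,\ J+\Lambda F\rangle .$$
Now deform the compact off-diagonal blocks of $J$ linearly to zero. The endpoints stay invertible because $\Lambda$ is large. The resulting path is constant on $H_-$, and on $H_+$ it runs from $j-\Lambda$ to $j+\Lambda$. ∎

**Proof of Theorem A(b).** Let $P_\delta$ be the holonomy of $\nabla_\delta$. Cut the circles at their base points, and consider on $[0,1]$ the operator
$$v\longmapsto\big((\nabla_\delta+\lambda)v,\ \ v(0)-v(1)\big).$$
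Each component is surjective. Reduction along the second gives $\nabla_\delta+\lambda$ on the circles. Reduction along the first gives $1-e^{-\lambda}P_\delta$, which tends to $1$ as $\lambda\to\infty$. Hence $\tau(Y)=[1-P_\delta]$.

Identify $K$ with $\ker(1-P)$. Since $P$ is symplectic,
$$\omega(k,(1-P)v)=0\qquad\text{for all }k\in K\text{ and all }v. \tag{3}$$
Write $P_\delta=P+\delta C_\delta$. If $\Psi$ is parallel transport for $\nabla$, variation of constants gives $C_0=P\int_0^1\Psi^{-1}J\Psi\,dt$. Thus
$$\omega(k,C_0k)=\int_0^1|\Psi k|^2\,dt>0\qquad\text{for }0\ne k\in K .$$
The operator $Jp$ has the same positivity property.

We claim that for small $\delta$, the operator $1-P-\delta C$ is invertible for all $C$ on the segment from $C_\delta$ to $Jp$. Otherwise there are unit null vectors $v$ for arbitrarily small $\delta$, and (3) gives $\omega(pv,Cv)=0$. In the limit we obtain a unit vector $k\in K$ with $\omega(k,Ck)=0$, for some $C$ between $C_0$ and $Jp$. This contradicts positivity.

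Finally, $1-P-aJp$ is invertible for every $a>0$. Indeed, by (3) a null vector $v$ satisfies $pv=0$. It then lies in $K$, so it vanishes. Therefore
$$[1-P_\delta]=[1-P-\delta Jp]=[1-P-Jp].\qquad∎$$

## 5. The index theorem

The Cauchy–Riemann operators with given asymptotics form a convex set. We may therefore assume, here and in §6, that $D=\partial_s-A$ on the cylinders and collars.

We use the standard half-cylinder isomorphism, obtained by expansion in eigenfunctions of $A$ [APS, §2]. On $[0,\infty)\times Y$, the map $u\mapsto(Du,\Pi_-u(0))$ is an isomorphism from our domain onto the sum of the weighted $L^2$ space and $H_-$. The homogeneous solutions are $e^{sA}h$ with $h\in H_-$. On $(-\infty,0]\times Y$ the same holds with $\Pi_+$ and $H_+$.

Reduce along the part of $Du$ that lies on the cylinders. This reduces $D$ to its restriction to
$$\{u\in L^2_1(\Sigma):\ u|_{Y^+}\in H_-,\ \ u|_{Y^-}\in H_+\}.$$
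The trace map is surjective, so the operator
$$T:L^2_1(\Sigma)\oplus H_+(Y^-)\to L^2(\Sigma)\oplus H_+(Y^+)\oplus H(Y^-),$$
$$T(u,h)=\big(Du,\ \ \Pi_+u|_{Y^+},\ \ u|_{Y^-}+h\big),$$
reduces to the same operator. This identifies $\operatorname{ind}T$ with $\operatorname{ind}D$.

**Proof of Theorem A(a).** Put $j$ on the two summands $H_+(Y^\pm)$, and $J$ on all the other summands. The commutator $[D,J]$ has order zero, so it is compact as a map $L^2_1(\Sigma)\to L^2(\Sigma)$. Together with Lemma 3, this shows that $T$ intertwines the chosen operators modulo compact operators. Lemma 1 and Proposition 4 give
$$\eta\cdot\operatorname{ind}D=\tau(Y^-)-\tau(Y^+).$$
Since $2\eta=0$, this is the stated formula. The last assertion follows from (2). ∎

## 6. Proof of Theorem B

**Part (a).** By Proposition 4, $\theta(j\oplus0_U)=\tau(Y)+\eta[U]$. This class vanishes if an end structure exists. The converse is Lemma 2.

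**Part (b).** For an end structure, write $\widehat H=H_+\oplus U$, with its complex structure $I$. Define
$$\pi:H\to\widehat H,\quad \pi v=(\Pi_+v,0),\qquad\qquad \iota:\widehat H\to H,\quad \iota(h,x)=h .$$
Both maps are almost complex by Lemma 3, and $\iota\pi=\Pi_+$. Hence
$$\widehat T(u,h)=\big(Du,\ \ \pi u|_{Y^+},\ \ u|_{Y^-}+\iota h\big),\qquad h\in\widehat H(Y^-),$$
is almost complex. As a real operator it is $T\oplus(0:U^-\to U^+)$, so its index is $\operatorname{ind}D+U^--U^+$. We define
$$\mathfrak c(D)=\mathfrak c(\widehat T).$$
Naturality is immediate. By (C1), the structure does not depend on where the cylinders are truncated.

**Part (c).** Suppose $Y^+$ and $Y^-$ each contain, as a disjoint summand, a copy of the same end $Z$ with the same end structure $(U,I)$. Since $\Sigma$ may be disconnected, this covers all the kinds of gluing in the statement.

Let $\Sigma^R$ be $\Sigma$ with a cylinder of length $R$ attached to each copy of $Z$. Identifying the two new boundaries gives the glued surface $\Sigma_R$ and the glued operator $D_R$.

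We first recall linear gluing. Take a stabilization $\phi$ supported in $\Sigma$. There are two steps.

* **(G1)** Impose the condition $u(-\infty)=\epsilon\,u(+\infty)$ on the limits in $K(Z)$, and move $\epsilon$ from $0$ to $1$. This identifies $\operatorname{ind}D$ with the index of the operator $D_\infty$ on sections with matching limits.
* **(G2)** For large $R$, cut off and project to obtain an isomorphism $\ker(D_\infty+\phi)\to\ker(D_R+\phi)$, as in [BM, Corollary 6].

The map (G2) changes a solution by $o(1)$ on $\Sigma$ and in its stabilizing component. This property determines it up to homotopy, because restriction to these data is injective on the kernels.

We cancel $U-U$ by the homotopy $\epsilon\cdot1_U$. The claim is that the resulting identification carries $\mathfrak c(D)$ to $\mathfrak c(D_R)$.

The unglued boundary components contribute the same terms throughout, so we omit them from the notation. For $u\in L^2_1(\Sigma^R)$, let $u^\pm$ be its traces on the positive and negative copies of $Z$. For $h\in\widehat H(Z)$ and $0\le\epsilon\le1$, put
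$$T_{R,\epsilon}(u,h)=\big(Du,\ \ \pi u^++\epsilon h,\ \ u^-+\iota h-\epsilon\Pi_-u^+\big).$$
These operators are almost complex.

*Step 1: they are Fredholm, and transport in $\epsilon$ is linear gluing.*

As a real operator, $T_{R,\epsilon}$ has the direct summand $\epsilon\cdot1_U$. In the remaining summand, the $H_+$-part of the last component determines $h=-\Pi_+u^-$. So that summand reduces to $D$ on $\Sigma^R$ with the transmission conditions
$$\Pi_+u^+=\epsilon\,\Pi_+u^-,\qquad \Pi_-u^-=\epsilon\,\Pi_-u^+ .$$

On a finite cylinder, the equation $Du=f$ has a unique solution with prescribed $\Pi_-$-part at the bottom and prescribed $\Pi_+$-part at the top. We may therefore reduce along the equation on the two attached cylinders together with the transmission conditions. Solving the homogeneous equation there leaves $D$ on $\Sigma$ with the conditions
$$\Pi_+u^+=\epsilon\,e^{-2RA}\Pi_+u^-,\qquad \Pi_-u^-=\epsilon\,e^{2RA}\Pi_-u^+, \tag{4}$$
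where $u^\pm$ now denote traces on $\partial\Sigma$.

The operators on the right of (4) are compact. As $R\to\infty$, we have $e^{-2RA}\Pi_+\to0$ and $e^{2RA}\Pi_-\to\Pi_0$ in norm, where $\Pi_0$ is the spectral projection onto $K(Z)$. Thus (4) defines a continuous family over the square
$$(R,\epsilon)\in[1,\infty]\times[0,1].$$
It is Fredholm, being a compact perturbation of the problem with $\epsilon=0$. Choose one stabilization for the whole square.

On the side $\epsilon=0$ the kernel bundle is constant. Transport along the side $R=\infty$ is (G1). Transport along $\epsilon=1$, from $\infty$ to a large $R$, changes solutions by $o(1)$ on $\Sigma$, so it is (G2). The square is contractible. Hence transport in $\epsilon$ at fixed large $R$ is homotopic to (G1) followed by (G2).

*Step 2: the endpoints carry the required structures.*

By definition, $\mathfrak c(T_{R,0})=\mathfrak c(D)$.

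For $\epsilon=1$, subtract $\iota$ of the second component from the third. Then substitute $h-\pi u^+$ for $h$. Since $\iota\pi+\Pi_-=1$, the operator becomes
$$(u,h)\longmapsto\big(Du,\ \ h,\ \ u^--u^+\big).$$
Both changes are almost complex shears, so they preserve $\mathfrak c$ by (C3). The last two components now form a complex-linear surjection with kernel $L^2_1(\Sigma_R)$. By (C2), $\mathfrak c(T_{R,1})=\mathfrak c(D_R)$.

Applying (C1) to the family $T_{R,\epsilon}$ completes the proof. ∎

## 7. Proof of Theorem C

We construct a complex structure from the spectrum of $\nabla$ and show that it preserves the form
$$Q(u,v)=(Au,v)_{L^2}=\int\omega(u,\nabla v)\,dt .$$

*Step 1: the spectrum of $\nabla$.*

Locally in $X$, choose base points. Let $L$ be the logarithm of the complexification of $P$ whose eigenvalues have imaginary parts in $[0,2\pi)$. By hypothesis, eigenvalues near a positive real eigenvalue remain real at nearby points of $X$. So $L$ is locally given by one holomorphic branch of the logarithm, and it is continuous.

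In the periodic frame $\Psi(t)e^{-tL}$ we have $\nabla=\partial_t-L$. On the $k$-th Fourier mode this is $2\pi ik-L$. Hence
$$H\otimes\mathbb C=H^\uparrow\oplus(\mathcal E\otimes\mathbb C)\oplus H^\downarrow,$$
where the summands are the closed spans of the generalized eigenvectors of $\nabla$ whose eigenvalues have positive, zero and negative imaginary part.

The middle summand lies in the mode $k=0$. Evaluation at the base points identifies it with the space in the statement. There $\nabla=-\log P$ and $Q(v,v)=\omega((\log P)v,v)$.

Let $I'$ act on the three summands by $i$, $0$ and $-i$. This definition does not use the base points, so $I'$ is a globally defined, real, equivariant operator. In the frame above it agrees with $\mathcal H$ on every nonzero mode. It is therefore norm continuous, and Lemma 3 gives
$$I'\equiv FJ. \tag{5}$$
We obtain a splitting $H=\mathcal E\oplus H'$ in which $I'$ is a complex structure on $H'$.

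*Step 2: a positive subspace.*

Integration by parts gives $Q(\nabla u,v)+Q(u,\nabla v)=0$. So, for the complex-bilinear extension of $Q$, two generalized eigenspaces of $\nabla$ are orthogonal unless their eigenvalues sum to zero. It follows that $\mathcal E$ is $Q$-orthogonal to $H'$, and that $H^\uparrow$ and $H^\downarrow$ are isotropic. Thus $I'$ preserves $Q$ on $H'$.

Change the inner product by declaring $\mathcal E\perp H'$ and averaging over $I'$ on $H'$. The self-adjoint Fredholm operator representing $Q$ then preserves the splitting and commutes with $I'$. Its kernel is $K$, which has locally constant dimension. So its positive spectral subspace is a subbundle
$$M=U\oplus M'.$$
Here $U\subset\mathcal E$ is a maximal positive subbundle, and $M'\subset H'$ is $I'$-invariant.

*Step 3: comparison with $H_+$.*

The form $Q$ is uniformly positive on both $M$ and $H_+$. It is nonpositive on their $Q$-orthogonal complements. For $v\in M$ this gives
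$$Q(\Pi_+v,\Pi_+v)\ge Q(v,v).$$
So $\Pi_+:M\to H_+$ is bounded below. Its adjoint with respect to $Q$ is the $Q$-orthogonal projection $H_+\to M$, which is bounded below for the same reason. Hence $\Pi_+|_M$ is an isomorphism.

By (5), $\Pi_+I'\equiv\Pi_+J\equiv j\Pi_+$. Give
$$H_+\oplus U\cong M'\oplus(U\oplus U)$$
the complex structure that is $I'$ on $M'$ and is standard on $U\oplus U=U\otimes\mathbb C$. This is an end structure.

Finally, suppose $P$ has no nontrivial Jordan block at $1$. Then $\mathcal E=K\oplus E^u\oplus E^s$, where $E^u$ and $E^s$ belong to the eigenvalues in $(1,\infty)$ and in $(0,1)$. These two spaces are $Q$-isotropic and have equal dimension, and $Q$ is nondegenerate on their sum. So $\dim U=\dim E^u$. Since $Q$ vanishes on $K\oplus E^s$, projection along that space is an isomorphism $U\to E^u$. ∎

## 8. Moduli spaces of holomorphic curves

Consider a $2n$-dimensional symplectic cobordism as in [BM]. A Morse–Bott family is a closed, Reeb-invariant manifold $N$ of fixed points of the time-$T$ Reeb flow $\varphi_T$, with $TN=\ker(1-d\varphi_T)$.

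The linearized flow on $E=\mathbb C\oplus\xi$ defines an $S^1$-equivariant end over $N$. Here $\mathbb C$ is spanned by the translation and Reeb directions, and $K=\mathbb R\oplus TN$. Write $\tau_N$ for the class of this end.

Holomorphic curves with such asymptotics converge exponentially [HWZ, Bo]. The linearized operators of a compact family of curves therefore form a CR family. At each puncture its end is locally pulled back from some $N$, uniquely up to rotation. So $S^1$-equivariant end structures on the manifolds $N$ induce end structures for all families at once.

As in [BM, §4], before dividing by translations,
$$T^{\mathrm{vir}}\mathcal M=\operatorname{ind}D+K(Y^-)+\mathcal T. \tag{6}$$
Here $\mathcal T$ is the complex virtual bundle of deformations minus infinitesimal automorphisms of the punctured domain. Theorem A thus computes $T^{\mathrm{vir}}\mathcal M$ modulo complex bundles.

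### 8.1 Nondegenerate orbits

For a nondegenerate orbit $\gamma$, let $U_\gamma$ be the sum of the generalized eigenspaces of its return map for the real eigenvalues greater than $1$.

**Corollary 5.** *Suppose the asymptotic orbits are nondegenerate. In every genus, and over every compact family:*

(i) *The virtual bundle*
$$T^{\mathrm{vir}}\mathcal M-\sum_{z\text{ positive}}U_{\gamma_z}+\sum_{z\text{ negative}}U_{\gamma_z}$$
*has a canonical stable complex structure. It is equivariant under automorphisms, permutations of punctures and rotations of markers. The underlying structures $\mathfrak c(D)$ are compatible with gluing.*

(ii) *The orientation line of $\gamma$ is canonically that of $U_\gamma$.*

(iii) *Suppose the punctures are ordered and all the orbits are good. Then $T^{\mathrm{vir}}\mathcal M$, plus a trivial line if its rank is odd, is equivariantly stably complex. This holds even without asymptotic markers.*

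*Proof.* Here $K$ is a sum of copies of $\mathbb C$. So (i) follows from (6) and Theorems B and C. Applying those theorems to a cap gives (ii).

For (iii), let $\gamma$ be simple, with return map $P$. The space $U_{\gamma^m}$ belongs to the eigenvalues $\mu$ of $P$ with $\mu^m\in(1,\infty)$. In the frame of §7, a generator of $\mathbb Z/m$ acts on it by $P\exp(-\tfrac1m\log P^m)$. On the generalized $\mu$-eigenspace this is multiplication by $\mu/|\mu|$. Therefore
$$U_{\gamma^m}=E^{>1}\ \oplus\ (E^{<-1}\otimes\mathrm{sgn})\ \oplus\ C. \tag{7}$$
The superscripts indicate real eigenvalues of $P$. The first summand is a trivial representation, and the second is present only for even $m$. The summand $C$ comes from the nonreal eigenvalues. It has the invariant complex structure that acts by $i$ where $\operatorname{Im}\mu>0$.

The standard identity $\operatorname{sign}\det(1-P|_\xi)=(-1)^{\mathrm{CZ}+n-1}$ shows that
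$$\dim U_{\gamma^m}\equiv \mathrm{CZ}(\gamma^m)+n-3\pmod 2. \tag{8}$$
Hence $\gamma^m$ is bad exactly when the sign representation has odd multiplicity in (7). For a good orbit, $U_{\gamma^m}$ is therefore the sum of a trivial representation and a complex one. Now (iii) follows from (i). ∎

Passing to orientations recovers the main theorems of [BM], up to the convention for Koszul signs. Orienting each $U_\gamma$ gives coherent orientations. Exchanging two punctures acts by $(-1)^{\dim U_\gamma\dim U_{\gamma'}}$, which by (8) is their Theorem 2. Rotating a marker acts by the determinant of the action on (7), which is their Theorem 3.

Part (iii) shows that good orbits create no obstruction beyond orientability.

### 8.2 Morse–Bott orientations

Define $w_N\in H^1(N;\mathbb Z/2)$ as follows. Along a loop in $N$, trivialize $E$ and take the class of the loop of matrices $1-P-Jp$ in $\pi_1(GL_\infty(\mathbb R))=\mathbb Z/2$.

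**Corollary 6.** *On every loop of curves with ordered punctures and a chosen direction at each puncture,*
$$w_1(T^{\mathrm{vir}}\mathcal M)=\sum_{z}\mathrm{ev}_z^*\,w_{N_z}+\sum_{z\text{ negative}}\mathrm{ev}_z^*\,w_1(TN_z).$$
*The determinant line of a loop of caps with one free positive end in $N$ has monodromy $w_N$.*

*Proof.* We have $KO^{-1}(S^1)=\pi_0(O)\oplus\pi_1(O)$. For a real bundle $V$ over $S^1$, the second component of $\eta[V]$ is $w_1(V)$. Indeed, a trivial line gives a constant loop. The Möbius line gives the loop of reflections in a line that turns through the angle $\pi$, and this loop generates $\pi_1(O)$. Now apply Theorem A and (6). ∎

### 8.3 Every value of the obstruction occurs

**Proposition 7.** *Let $B$ be a closed manifold and $x\in KO^{-1}(B)$. Then some closed contact manifold has a Morse–Bott family $N=B\times S^1$ of simple orbits with $\tau_N|_B=x$.*

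*Proof.* Let $h$ be an orthogonal automorphism of a Euclidean bundle $V\to B$. Its mapping torus is a bundle $V_h\to B\times S^1$. Give it a metric connection with holonomy $h$ around the circles. Near the zero section use the metric
$$g_B+(1+|v|^2)\,dt^2+|\nabla v|^2 .$$
Extend this metric to the sphere bundle of $V_h\oplus\mathbb R$. Our contact manifold is the unit cotangent bundle of that closed manifold.

The circles $\{b\}\times S^1$ are closed geodesics. Their normal Jacobi equations are $\ddot\beta=0$ on $TB$ and $\nabla_t^2v=v$ on $V$. So the return map on $\xi$ is
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\otimes1_{TB}\ \oplus\ e\,h\ \oplus\ e^{-1}h .$$
Its fixed space is $TB$, so the family is Morse–Bott.

Through automorphisms, $1-eh$ is homotopic to $-h$ and $1-e^{-1}h$ is homotopic to $1$. By Theorem A(b),
$$\tau_N|_B=[-h]+x_0,$$
where $x_0$ does not depend on $(V,h)$. Every element of $KO^{-1}(B)=[B,O]$ has the form $[-h]$. ∎

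For $B=S^1$ this gives a torus of simple orbits whose orientation local system is nontrivial.

For $B=S^3$, take $x$ of infinite order, using $\pi_3(O)=\mathbb Z$. There is then no orientation obstruction over $B$. However, $x$ is not a multiple of $\eta$, so no end structure exists for any bundle $U$. Thus the hypothesis of Theorem C cannot be dropped, and $\tau$ detects obstructions that orientations do not.
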